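\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\TCl}{T^2_{Cl}}
\newcommand{\TCh}{T^2_{Ch}}

\title{The simplest Lagrangian cobordisms between Clifford and Chekanov tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Clifford torus of area $a$ and a Chekanov torus of area $A$ in $\C^2$ are joined by a Lagrangian cobordism with the topology of an antisurgery cobordism if and only if $a<A$. Haug constructed such cobordisms for $a/A$ slightly less than $1$ and predicted both halves of this statement. The obstruction applies to every orientable cobordism of first Betti number $2$ between monotone tori. We also determine the least number of handles of an orientable cobordism between the two tori. It is two if $a\le A$ and four if $a>A$.
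\end{abstract}
\maketitle

\section{Introduction}

Once two Lagrangian submanifolds are known to be Lagrangian cobordant, one can ask how simple a cobordism between them can be. Existence is a soft matter, since the $h$-principle provides immersed cobordisms and surgery removes their double points. Each surgery adds topology, however, and rigidity can reappear when the topology is prescribed. We study this question for Clifford and Chekanov tori, for which it was raised by Haug \cite{Hau}.

\subsection*{Terminology and notation}
A \emph{cobordism} $V:L'\leadsto L$ between Lagrangian tori in $\C^2$ is a connected embedded Lagrangian $V\subset\C\times\C^2$ which outside a compact set consists of two ends $[x_+,\infty)\times L'$ and $(-\infty,x_-]\times L$, see \cite{BC13}. The first coordinate is written $\zeta=x+iy$. Topological statements refer to the compact manifold obtained by truncating the ends, and handles are counted relative to $[0,1]\times L$.

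We regard the Maslov class $\mu$ and the class of a primitive $\lambda$ of $\omega$ as elements of the first cohomology of a Lagrangian. A torus is \emph{monotone of area} $a>0$ if $[\lambda]=\frac a2\mu$. The Clifford and Chekanov tori of area $a$ are denoted by $\TCl(a)$ and $\TCh(a)$.

\subsection{Antisurgery cobordisms}
Haug applies Lagrangian antisurgery to a Chekanov torus and desingularizes the trace. As a smooth manifold, the resulting cobordism arises from $[0,1]\times T^2$ by attaching a $2$-handle along an essential circle and then a $1$-handle. It is therefore diffeomorphic to
\[
V_0=(S^1\times D^2)\,\#\,(S^1\times D^2).
\]
This yields a cobordism $\TCl(a)\leadsto\TCh(A)$ whenever $a<A$ and $a/A$ is close enough to $1$ \cite[Theorem 1.4]{Hau}. In \cite[Section 1.6]{Hau} he rules out this topology when $a/A$ is an integer. He expects it to occur for all $a<A$, and conjectures that it never occurs for $a>A$. Our main result confirms both predictions, and extends the second one to all orientable manifolds with the smallest possible first Betti number.

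\begin{thm}\label{thm:range}
For $a,A>0$ the following are equivalent.
\begin{enumerate}
\item[(i)] $a<A$.
\item[(ii)] There is a cobordism $\TCl(a)\leadsto\TCh(A)$ diffeomorphic to $V_0$.
\item[(iii)] There is an orientable cobordism $V:\TCl(a)\leadsto\TCh(A)$ with $b_1(V)=2$.
\end{enumerate}
\end{thm}

The cobordisms in (ii) are constructed explicitly in Section \ref{sec:construction}.

For the Chekanov torus, this also gives the exact meaning of the smallness assumption in Haug's desingularization theorem \cite[Theorem 1.2]{Hau}. Antisurgery with parameter $\varepsilon$ on $\TCh(A)$, followed by a resolution of size $\delta$, leads to $\TCl(A-2\varepsilon^{3/2}+\delta)$ \cite[Section 5.2]{Hau}. This torus is joined to $\TCh(A)$ by a cobordism diffeomorphic to $V_0$ precisely when $\delta<2\varepsilon^{3/2}$, which is the threshold proposed in \cite[Section 4.6]{Hau}.

\subsection{Disc counts and non-monotone cobordisms}
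For a monotone torus $L\subset\C^2$, let $n(L)\in\Z/2$ be the parity of the number of pseudoholomorphic discs of Maslov index $2$ through a generic point of $L$. One has $n(\TCl)=0$ and $n(\TCh)=1$, and $n$ is preserved by monotone cobordisms \cite{EP,Che,BC13}. The implication (iii)$\Rightarrow$(i) follows from the next theorem, in which the cobordism is subject only to a topological assumption.

\begin{thm}\label{thm:obstruction}
Let $L_0,L_1\subset\C^2$ be monotone tori of areas $a_0\le a_1$. Suppose that they are the ends, in either order, of an orientable cobordism $V$ with $b_1(V)=2$. If $a_0<a_1$, then $n(L_0)=0$. If $a_0=a_1$, then $n(L_0)=n(L_1)$.
\end{thm}

The new case is $a_0<a_1$. There $V$ may bound holomorphic discs of Maslov index $0$, and the number of Maslov $2$ discs through a point jumps as the point moves from one end to the other. We cancel the jumps by weighting the discs with a local system defined on the complement of the boundaries of the Maslov $0$ discs. The main difficulty is to exclude bubbling of multiple covers. We do this by keeping the complex structure integrable and applying the argument principle, so no virtual techniques are needed. The proof occupies Sections \ref{sec:discs} and \ref{sec:count}.

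\subsection{The simplest cobordisms}
Combining Theorem \ref{thm:range} with the $h$-principle for Lagrangian caps, we find out in Section \ref{sec:handles} how much topology is needed for every pair of areas.

\begin{thm}\label{thm:handles}
Consider cobordisms $V:\TCl(a)\leadsto\TCh(A)$.
\begin{enumerate}
\item[(a)] The least number of handles of an orientable $V$ is $2$ if $a\le A$, and $4$ if $a>A$.
\item[(b)] There is a $V$, orientable or not, which arises from $[0,1]\times T^2$ by attaching first a $2$-handle and then a $1$-handle if and only if $a\le A$.
\item[(c)] The least value of $\dim H_1(V;\Z/2)$ among all $V$ is $2$ if $a<A$, and $3$ if $a\ge A$.
\end{enumerate}
\end{thm}

For $a=A$ the $2$-handle in (b) is attached along a contractible circle. Thus there is no conflict with the exclusion of $a=A$ in \cite{Hau}, which concerns $V_0$. We do not know whether a non-orientable cobordism with two handles exists for $a>A$. By (b), its $1$-handle would have to come first.

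\subsection{Relation to other work}
The closest later work is that of Hicks \cite{Hic24}. He constructs cobordisms between the two kinds of tori using a Lefschetz fibration, and relates bounding cochains on such mutation cobordisms to the wall-crossing formula. Those results concern particular cobordisms, whereas Theorem \ref{thm:obstruction} has to treat an arbitrary embedding. Other results on the topology of cobordisms are Bisgaard's restrictions for small cobordisms \cite{Bis}, the handle decompositions of \cite{Hic23}, and the construction of cobordisms from Lagrangian isotopies in \cite{HM}.

Theorem \ref{thm:obstruction} is what the obstruction theory of \cite{FOOO} suggests, since $H^2(V;\Q)$ injects into the cohomology of the ends. The idea of correcting disc counts in dimension three by linking numbers is taken from Welschinger \cite{Wel} and Ekholm--Shende \cite{ES}; see \cite{SZ} for a version with boundary constraints that uses abstract perturbations. Our equation \eqref{eq:rho} is an analogue of the quiver equations in \cite{EKL}. Achieving transversality by moving the boundary condition goes back to Oh \cite{Oh96}. Proposition \ref{prop:flex} adapts to cobordisms an argument of Ekholm--Eliashberg--Murphy--Smith \cite{EEMS}.

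\section{Construction of the cobordisms}\label{sec:construction}

In this section we prove (i)$\Rightarrow$(ii) in Theorem \ref{thm:range}. Like \cite{Hau}, we use the circle action $(z_1,z_2)\mapsto(e^{it}z_1,e^{-it}z_2)$. Working in the quotient will allow us to avoid singular cobordisms altogether.

\subsection{Circle-invariant Lagrangians}
Let $Z=\R\times\R/\Z$, with coordinates $(r,\theta)$ and area form $dr\wedge d\theta$. To a point of $Z$ with $r\ge0$ we associate the orbit
\[
O(r,\theta)=\{(z_1,z_2)\in\C^2\mid \pi|z_1|^2=\pi|z_2|^2=r,\ \ \pi z_1z_2=re^{2\pi i\theta}\}.
\]
It is a circle for $r>0$ and the origin for $r=0$. On $\{|z_1|=|z_2|\neq0\}$, the form $\omega$ is the pullback of $dr\wedge d\theta$. The orbits over the circle $\{r=a\}$ form $\TCl(a)$. The orbits over a contractible embedded circle in $\{r>0\}$ enclosing area $A$ form $\TCh(A)$, up to Hamiltonian isotopy \cite{EP}. Hamiltonian isotopies of the ends are harmless, because their suspensions are cylinders.

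\begin{lem}\label{lem:reduction}
Let $P\subset\C\times Z$ be a properly embedded Lagrangian surface contained in $\{r\ge0\}$, which meets $\{r=0\}$ transversely and exactly along $\partial P$. If $\zeta$ is injective on $\partial P$, then
\[
V_P=\bigcup_{(\zeta,r,\theta)\in P}\{\zeta\}\times O(r,\theta)
\]
is a properly embedded smooth Lagrangian submanifold of $\C\times\C^2$.
\end{lem}

\begin{proof}
Over $\{r>0\}$ this is clear. Near a point of $\partial P$, choose coordinates $(s,r)$ on $P$. The corresponding part of $V_P$ is parametrized by the smooth map
\[
(s,z)\mapsto\big(\zeta(s,\pi|z|^2),\ z,\ e^{2\pi i\theta(s,\pi|z|^2)}\bar z\big).
\]
This is an immersion at $z=0$ provided that $\partial_s\zeta\ne0$ there. If $\partial_s\zeta$ vanished, then $\partial_\theta$ would be tangent to $P$. As $P$ is Lagrangian, $dr$ would then vanish on $TP$, contrary to transversality. Finally, two distinct points of $P$ can give the same point of $V_P$ only if both lie on $\partial P$ and have the same $\zeta$.
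\end{proof}

\subsection{The surface $P$}
Let $a<A$. We will move an essential circle and a contractible circle in $Z$ by exact isotopies until their parts in $\{r\ge0\}$ coincide.

Put $g(\theta)=a+\kappa_0\cos2\pi\theta$, where $\kappa_0>a$ is so close to $a$ that $\int_{\R/\Z}\max(g,0)\,d\theta<A$. For small $\eta\in(0,\kappa_0-a)$ there is an embedded closed curve $c$ in the strip $\{|\theta|<\frac12\}$ which encloses area $A$ and satisfies
\[
c\cap\{r\ge-\eta\}=\operatorname{graph}(g)\cap\{r\ge-\eta\}.
\]
Indeed, the region between the graph and $\{r=-\eta\}$ has area less than $A$, and the missing area can be added below it. This is where we use $a<A$.

Choose smooth non-increasing functions $\kappa,h:\R\to[0,\infty)$ such that
\begin{enumerate}
\item $\kappa'<0$ exactly on $(-\frac12,1)$, with $\kappa(0)=\kappa_0$ and $\kappa(1)=0$;
\item $h'<0$ exactly on $(-1,-\frac14)$, with $h(-\frac14)=0$;
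\item $\kappa(-\frac12)-\kappa_0+h(-\frac12)<\eta/2$, and $h(-1)>\eta+\max_c|r|$.
\end{enumerate}
Set
\[
G(x,\theta)=(\kappa(x)-\kappa_0)\frac{\sin2\pi\theta}{2\pi}+h(x)\theta,
\qquad
\Phi(x,y,r,\theta)=(x,\ y-\partial_xG,\ r+\partial_\theta G,\ \theta).
\]
The map $\Phi$ is well defined where $|\theta|<\frac12$ or $x>-\frac14$, and it is symplectic. Define
\[
P_-=\Phi\big((-\infty,0]\times c\big)\cap\{r\ge0\},\qquad
P_+=\Phi\big([0,\infty)\times\operatorname{graph}(g)\big)\cap\{r\ge0\},
\]
and $P=P_-\cup P_+$. For $-\frac12\le x\le0$ we have $|\partial_\theta G|<\eta/2$. Hence, for every $x\ge-\frac12$, the slice of $P$ at $x$ projects to the part in $\{r\ge0\}$ of the graph of
\[
g_x(\theta)=a+h(x)+\kappa(x)\cos2\pi\theta,
\]
and $g_x(\frac12)<0$ for $-\frac12\le x\le 0$. In particular $P_-$ and $P_+$ fit together smoothly. On all of $P$,
\begin{equation}\label{eq:y}
y=-\kappa'(x)\frac{\sin2\pi\theta}{2\pi}-h'(x)\theta .
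\end{equation}
For $x\ge1$, the surface $P$ is the cylinder over $\{r=a\}$. For $x\le-1$, it is the cylinder over a contractible circle in $\{r>0\}$ enclosing area $A$.

We check the hypotheses of Lemma \ref{lem:reduction} on the remaining slices. For $-1<x\le-\frac12$ we have $\kappa'=0$ and $h'<0$. So $\partial_xr=h'\neq0$ on $P$, and $y$ determines $\theta$ by \eqref{eq:y}. This gives transversality and injectivity.

For $-\frac12<x<1$, the function $g_x$ is even, positive at $0$, and has negative derivative on $(0,\frac12)$. If it has zeros, there are two possibilities. It may have two simple zeros $\pm\theta$ with $0<\theta<\frac12$; at these, $y$ takes opposite non-zero values by \eqref{eq:y}. Or its only zero is $\theta=\frac12$; then $x>0$ and $\partial_xg_x(\frac12)=-\kappa'(x)\neq0$. In both cases the hypotheses hold. Thus $V_P$ is a cobordism $\TCl(a)\leadsto\TCh(A)$.

\subsection{The topology of $V_P$}
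Viewed as subsets of $\operatorname{graph}(g)$, the slices of $P_+$ grow as $x$ increases. Viewed as subsets of $c$, the slices of $P_-$ are arcs for $-\frac12\le x\le0$, and they grow as $x$ decreases from $-\frac12$. So each of $P_\pm$ deformation retracts onto a circle. They meet in an arc, whence $P$ is connected and $\chi(P)=-1$. After truncation $P$ has at least three boundary circles, so it is a pair of pants.

Consequently $V_P$ is obtained from $P\times S^1$ by collapsing the fibres over one boundary circle. An arc in $P$ which has both endpoints on that circle and separates the two ends lifts to a $2$-sphere. Each side of this sphere is a solid torus with a ball removed. Hence $V_P\cong V_0$. \qed

\section{Holomorphic discs with boundary on a cobordism}\label{sec:discs}

Throughout this section, $V$ is an orientable cobordism between monotone tori $L_0,L_1$ of areas $a_0\le a_1$. All Maslov indices are then even. After a linear symplectic change of $\zeta$, we may assume that $V$ is cylindrical over $\{|x|\ge1\}$. We write $D$ for the closed unit disc, and $\partial u$ for the boundary loop of a map $u$ on $D$.

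\subsection{The count at the ends}
For $j=0,1$, choose a generic tame almost complex structure $J_j$ on $\C^2$, standard at infinity, and a generic point $q_j\in L_j$, which together compute $n(L_j)$. Join $J_j$ to the standard structure $i$ by a path of tame structures. Let $\mathcal J$ be a small connected $C^0$-neighbourhood of the products of these two paths with $i$ on $\C$.

By the monotonicity lemma \cite{Sik}, there is $R>0$ such that for all $J\in\mathcal J$, every $J$-holomorphic disc with boundary on $V$ and area at most $a_0$ has diameter less than $R$. Let $p_j\in V$ be the point over $q_j$ in the end $L_j$ with $|x|=2R+2$. Fix an embedded arc $\gamma\subset V$ from $p_0$ to $p_1$, and an open ball $B\subset\C^3$ containing the closed $R$-neighbourhood of $\gamma\cup(V\cap\{|x|\le1\})$.

\begin{lem}\label{lem:ends}
Let $J\in\mathcal J$, and consider non-constant $J$-holomorphic discs of area at most $a_0$ with a boundary marked point at $p_j$. If $a_j>a_0$, there are none. If $a_j=a_0$, they have area $a_0$ and Maslov index $2$, and if they are cut out transversely their number is $n(L_j)$ modulo $2$.
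\end{lem}

\begin{proof}
The boundary of such a disc lies in the cylindrical end, so its area is $\frac12a_j\mu$, a positive integer multiple of $a_j$. It remains to compute the number when $a_j=a_0$. For $i\oplus J_j$, the coordinate $\zeta$ is constant on each disc, and the number is $n(L_j)$. The discs have the least possible area in the end, so they cannot bubble, and they are somewhere injective by \cite{Laz}. Hence the parity is preserved along a generic path in $\mathcal J$.
\end{proof}

\subsection{Real analytic boundary conditions}
Call $J\in\mathcal J$ \emph{analytic} if $J=\phi^*i$, where $\phi$ is a compactly supported diffeomorphism close to the identity such that $\phi(V)$ is real analytic near $\phi(\overline B)$. Such $\phi$ exist. Indeed, $V$ has trivial normal bundle, so it is a regular level set of an $\R^3$-valued map defined near it, and we can approximate this map by a polynomial on a large compact set.

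From now on $J$ is analytic, and a \emph{disc} is a non-constant $J$-holomorphic map $(D,\partial D)\to(\C^3,V\cap B)$, considered up to reparametrization. In complex analytic arguments we tacitly apply $\phi$. A disc is \emph{simple} if its restriction to $\partial D$ is injective outside a finite set. In this setting the structure theory of \cite{Laz} takes an elementary form.

\begin{lem}\label{lem:factor}
Every disc has the form $v\circ b$, where $v$ is simple and $b:D\to D$ is a finite Blaschke product. The boundaries of two distinct simple discs meet in a finite set.
\end{lem}

\begin{proof}
Let $S$ be the set of irreducible germs of complex curves in $\C^3$. Normalizations provide charts which make each component of $S$ a Riemann surface. The tautological map $S\to\C^3$ is holomorphic and locally injective, so no component is compact. Near $V\cap B$ there is an antiholomorphic involution with fixed set $V$. The invariant germs at points of $V\cap B$ form a one-dimensional submanifold $S_V\subset S$, since locally they are the fixed set of an antiholomorphic involution of $S$.

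By Schwarz reflection, a disc $u$ extends holomorphically across $\partial D$, and it lifts to a map $\tilde u$ into $S$ with $\tilde u(\partial D)\subset S_V$. If this loop were contractible in $S_V$, then $u$ would have zero Euclidean area by Stokes' theorem. So it maps with degree $d\ne0$ onto a circle component $c$ of $S_V$.

Let $S_0$ be the component of $S$ containing $c$. The number of preimages under $\tilde u|_D$, counted with multiplicity, is locally constant on $S_0\smallsetminus c$. It jumps by $|d|$ across $c$ and vanishes outside a compact set. Therefore $c$ separates $S_0$ into a relatively compact part $\Omega$, where the number is $|d|$, and a part which is not relatively compact, where it is $0$. Since $\tilde u$ is open, it maps $\operatorname{int}D$ properly onto $\Omega$. The Riemann--Hurwitz formula gives $\chi(\Omega)>0$. Hence $\overline\Omega\cong D$, and $\tilde u$ is a Blaschke product. Let $v:\overline\Omega\to\C^3$ be the tautological map.

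Distinct irreducible germs at a point meet only in that point. By local injectivity and compactness of $c$, it follows that $v$ is simple. For the same reason, two simple discs whose boundaries have infinitely many common points share a point of $S_V$. They then have the same $c$, and hence the same $\Omega$.
\end{proof}

Let $\M$ be the space of simple discs of Maslov index $2$ and area at most $a_0$, with one boundary marked point mapped to $\gamma$.

\begin{lem}\label{lem:generic}
There is an analytic $J$ with the following properties.
\begin{enumerate}
\item[(a)] All simple discs are regular. In particular, none has negative Maslov index.
\item[(b)] The boundary loops of the simple discs of Maslov index $0$ are injective, pairwise disjoint, and disjoint from $\gamma$.
\item[(c)] $\M$ is a transversely cut out $1$-manifold. Its boundary consists of the discs with marked point at $p_0$ or $p_1$, and these are cut out transversely.
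\item[(d)] For each $u\in\M$ there is at most one $t\in\partial D$ such that $u(t)$ lies on the boundary of a simple disc $v$ of Maslov index $0$. At such a pair $(u,t)$, the evaluation map $(u',t')\mapsto u'(t')$, defined locally on $\M\times\partial D$, is transverse to $\partial v$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with one analytic structure $\phi_0^*i$. Let $\chi$ be a compactly supported function equal to $1$ on a ball much larger than $B$. Consider $\phi_Q=(\mathrm{id}+\chi Q)\circ\phi_0$, where $Q$ ranges over a small ball in the separable Banach space of real power series $\R^6\to\R^6$ whose coefficients satisfy $\sum|c_\alpha|\varrho^{|\alpha|}<\infty$. Here $\varrho$ is so large that the series converge near $\operatorname{supp}\chi$. Each $\phi_Q^*i$ is analytic.

Consider the universal space of tuples consisting of $Q$, distinct simple discs $u_1,\dots,u_k$, and $m$ distinct boundary marked points on their domains. We claim that it is a Banach manifold and that its evaluation map to $V^m$ is a submersion. It suffices to show that
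\[
(X,\xi_1,\dots,\xi_k)\mapsto\big(\bar\partial(\xi_j+X\circ u_j)\big)_{j}
\]
is onto $L^p$, where $p>2$. Here $X$ is a variation of $\phi_Q$, and $\xi_j\in W^{1,p}(D,\C^3)$ is tangent to $V$ along $\partial D$ and vanishes at the marked points. The image is closed and has finite codimension.

Suppose that $(\eta_j)$ annihilates the image. Testing with the $\xi_j$ shows that $\eta_j$ is a holomorphic $1$-form with values in $(\C^3)^*$, smooth up to the boundary away from the marked points. The discs lie in the region where $\chi=1$ by the maximum principle, and polynomials are $C^1$-dense there. So we may test with an arbitrary smooth $X$. By Lemma \ref{lem:factor}, there is an embedded arc of $\partial u_j$ which is traversed only once, meets no other $\partial u_l$, and contains no image of a marked point. For $X$ supported near an interior point of this arc, Stokes' theorem gives
\[
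\operatorname{Re}\int_{\partial D}\eta_j(X\circ u_j)=0.
\]
Hence $\eta_j$ vanishes on a boundary arc, and so vanishes identically. This proves the claim.

We apply the Sard--Smale theorem to the countably many configurations occurring in the statement. Simple discs of Maslov index $\mu$ then form a manifold of dimension $\mu$, which gives (a) and (c). Each configuration excluded in (b) has dimension $-1$. In (d), a point $t$ adds two marked points and three conditions, so it imposes a transverse condition of codimension $1$ on $\M$. Two such points give dimension $-1$, or $-2$ if their images coincide.
\end{proof}

We fix such a $J$. Gromov compactness \cite{Fra} applies to all sequences below. Their images stay in a compact subset of $B$, and there are no sphere bubbles.

\subsection{Discs of Maslov index zero}
Let $\mathcal Z$ be the set of simple discs of Maslov index $0$ and area at most $a_0$. Their boundaries meet $\{|x|\le1\}$, because the ends are monotone.

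\begin{lem}\label{lem:chart}
For $v\in\mathcal Z$ there is a local biholomorphism $\Psi$ from a neighbourhood of $D\times\{0\}\subset\C\times\C^2$ to $\C^3$, with $\Psi(z,0)=v(z)$, such that the functions
\[
W_\pm=w_1\pm iw_2,\qquad F=zW_+W_-=z(w_1^2+w_2^2)
\]
have the following properties on a neighbourhood $U_v$ of $\partial D\times\{0\}$ in $\Psi^{-1}(V)$. The map $(z/|z|,W_+)$ is a diffeomorphism from $U_v$ to the product of $S^1$ with a small disc, and
\begin{equation}\label{eq:F}
F=|w|^2+O(|w|^3),\qquad \operatorname{Re}F\ge\tfrac12|w|^2 .
\end{equation}
\end{lem}

\begin{proof}
By regularity, the linearized operator at $v$ has a $3$-dimensional kernel. Suppose that $dv$ had a zero in $D$. The meromorphic vector fields on $D$ which are tangent to $\partial D$ and have at most a simple pole there would then give a kernel of dimension at least $4$. So $v$ is an immersion.

Its normal bundle pair has rank $2$ and Maslov index $-2$. By the splitting theorem for Riemann--Hilbert problems \cite{Glo,Oh95}, there is a holomorphic frame in which the boundary condition is $z^{k_1/2}\R\oplus z^{k_2/2}\R$, with $k_1+k_2=-2$. The normal operator is onto, being a quotient of a surjective operator. This forces $k_1,k_2\ge-1$, and so $k_1=k_2=-1$.

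The frame extends across $\partial D$ by reflection. Lift it to holomorphic vector fields $e_1,e_2$ along $v$, and set $\Psi(z,w)=v(z)+w_1e_1(z)+w_2e_2(z)$. For $z\in\partial D$, the tangent space of $\Psi^{-1}(V)$ at $(z,0)$ projects onto $z^{-1/2}\R^2$ in the $w$-coordinates. On this plane $W_+$ is a real linear isomorphism to $\C$, and $zw_j=\bar w_j$. Hence $zw_j=\bar w_j+O(|w|^2)$ on $U_v$, and the assertions follow.
\end{proof}

Since $\partial v$ is embedded, we may identify $U_v$ with a tubular neighbourhood of $\partial v$ in $V$. Let $\ell_v,m_v\in H_1(U_v\smallsetminus\partial v)$ be the classes on which $(z,W_+)$ has winding numbers $(1,0)$ and $(0,1)$ respectively. They are a longitude and a meridian.

We will use $\Psi$ as follows. Suppose that discs $u_n$ Gromov converge, and that a connected union of components of the limit consists of constant maps and covers of $v$, of total degree $d$. This part of the limit factors continuously through $v$, because $v|_{\partial D}$ is injective. Gromov convergence is uniform after collapsing arcs in the domains. So for large $n$, the corresponding part of $u_n$ lifts through $\Psi$ to a holomorphic map $(z_n,w_n)$. Its boundary values lie in $U_v$, and $z_n$ makes $d$ turns along them.

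\begin{lem}\label{lem:finite}
The set $\mathcal Z$ is finite.
\end{lem}

\begin{proof}
Otherwise there is a Gromov convergent sequence of distinct $v_n\in\mathcal Z$. By Lemmas \ref{lem:factor} and \ref{lem:generic}(a), each non-constant component of the limit covers an element of $\mathcal Z$. By Lemma \ref{lem:generic}(b) they all cover the same $v$. So $v_n$ lifts to $(z_n,w_n)$ for large $n$, and $z_n$ has an interior zero. The harmonic function $\operatorname{Re}F(z_n,w_n)$ vanishes there and is non-negative on $\partial D$. Hence it vanishes identically. By \eqref{eq:F} we get $\partial v_n\subset\partial v$, so $v_n=v$ for large $n$, a contradiction.
\end{proof}

Thus $K=\bigcup_{v\in\mathcal Z}\partial v$ is a link in $V$, and we may take the $U_v$ disjoint.

\subsection{Crossings and bubbling}
Call $u\in\M$ a \emph{crossing with $v\in\mathcal Z$} if $\partial u$ meets $\partial v$. By Lemma \ref{lem:generic}(d), the crossings form a closed discrete subset of $\M$, and each determines $v$ and a nodal disc $u\cup v$. By the choice of the $p_j$, no crossing lies in $\partial\M$. The next proposition is the main step of the proof.

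\begin{prop}\label{prop:crossing}
A sequence in $\M$ without a convergent subsequence has a subsequence which Gromov converges to $u\cup v$, where $u$ is a crossing with $v$.

Moreover, let $u$ be any crossing with $v$. The discs in $\M$ just before and just after $u$ can be labelled $u_-$ and $u_+$, in some order, so that the following holds in $H_1(V\smallsetminus K;\Z)$. We have
\begin{equation}\label{eq:meridian}
[\partial u_+]=[\partial u_-]+m_v .
\end{equation}
If $u_n\in\M$ converges to $u\cup v$, then for large $n$ the loop $\partial u_n$ avoids $K$, and
\begin{equation}\label{eq:longitude}
[\partial u_n]=[\partial u_-]+\ell_v .
\end{equation}
\end{prop}

\begin{proof}
Consider a Gromov limit of a sequence $u_n\in\M$. Simple discs have even non-negative Maslov index. So the limit has exactly one component $u$ of index $2$, this component is simple, and all other non-constant components cover elements of $\mathcal Z$. By stability, each tree of bubbles attached to $u$ contains a non-constant component. By Lemma \ref{lem:generic}(b), its whole boundary maps to a single $\partial v$, and it does not carry the marked point. Hence $u\in\M$. By Lemma \ref{lem:generic}(d) there is at most one tree. If there is one, then $u$ is a crossing with some $v$, and the tree covers $v$ with total degree $d\ge1$. We must show that $d=1$.

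Near the crossing point, identify the domain of $u$ with a half-disc $H=\{|t|\le\delta,\ \operatorname{Im}t\ge0\}$, with the crossing at $t=0$. Its boundary consists of the segment $I=[-\delta,\delta]$ and a semicircle $C$. For small $\delta$, the map $u|_H$ lifts through $\Psi$ to
\[
z=z_0+O(t),\qquad w=te+O(t^2).
\]
Here $e\in z_0^{-1/2}\R^2$ is non-zero by Lemma \ref{lem:generic}(d). Thus along $u$ we have
\begin{equation}\label{eq:expansion}
F=|e|^2t^2+O(t^3),\qquad W_+=W_+(e)\,t+O(t^2),\qquad W_+(e)\neq0 .
\end{equation}
Parametrize the $u_n$ so that they converge to $u$ away from $t=0$. For small $\delta$ and large $n$, the map $u_n|_H$ lifts to $(z_n,w_n)$, with $u_n(I)\subset U_v$. The function $z_n$ has winding number $d$ along $\partial H$, so it has $d$ zeros in $\operatorname{int}H$, counted with multiplicity.

Put $F_n=F(z_n,w_n)$, and let $\epsilon>0$ be small. On $I$, the function $F_n+\epsilon$ has positive real part by \eqref{eq:F}. Along $C$, its argument increases from approximately $0$ to approximately $2\pi$ by \eqref{eq:expansion}. So $F_n+\epsilon$ has exactly one zero in $H$.

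Each zero of $F_n$ in $\operatorname{int}H$ gives rise to as many nearby zeros of $F_n+\epsilon$ as its multiplicity. A zero $t_0\in I$ also gives rise to at least one. Indeed, $F_n$ extends holomorphically across $I$, and by \eqref{eq:F} its leading term at $t_0$ is $c(t-t_0)^{2k}$ with $c>0$ and $k\ge1$. So $F_n=-\epsilon$ has $k$ solutions near $t_0$ in the upper half-plane.

It follows that $d=1$, and that the zero of $z_n$ is simple as a zero of $F_n$ and is the only one in $H$. By stability the tree is just $v$, which proves the first assertion. It also follows that $W_+(w_n)$ has no zero in $H$. In particular $u_n(I)$ avoids $\partial v$. The rest of $\partial u_n$ avoids $K$ because the rest of $\partial u$ does.

It remains to compare homology classes. Along $C$, the argument of $W_+(w_n)$ increases by approximately $\pi$. As this function has no zeros in $H$, its argument changes by approximately $-\pi$ along $I$. Now let $u_s$ be a local parametrization of $\M$ with $u_0=u$. By Lemma \ref{lem:generic}(d), the map $(s,t)\mapsto W_+(u_s(t))$, for real $t$, is a local diffeomorphism at $(0,0)$. So the arcs $W_+(u_s(I))$ pass on opposite sides of the origin for small $s>0$ and $s<0$. With the appropriate labelling, the increments of $(\arg z,\arg W_+)$ along $I$ are approximately
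\[
(0,-\pi)\ \text{ for }u_-,\qquad (0,\pi)\ \text{ for }u_+,\qquad (2\pi,-\pi)\ \text{ for }u_n .
\]
Outside $I$, all three loops are uniformly close to one compact arc in $V\smallsetminus K$. This proves \eqref{eq:meridian} and \eqref{eq:longitude}.
\end{proof}

We also need the standard gluing theorem for discs, see \cite[Section 4]{BC07} or \cite[Section 7.1]{FOOO}. It states that a rigid configuration of two regular discs joined at a boundary node, at which the incidence conditions are cut out transversely, is the limit of exactly one end of the corresponding one-dimensional space of smooth discs. Lemma \ref{lem:generic} supplies these hypotheses for $u\cup v$. The glued discs have Maslov index $2$, so they are simple. They belong to $\M$ exactly when $\omega(u)+\omega(v)\le a_0$.

By Proposition \ref{prop:crossing}, crossings cannot accumulate at a nodal disc, so there are finitely many of them. We conclude that $\M$ becomes a compact $1$-manifold $\overline\M$ when we add one boundary point for each crossing $u$ with $v$ such that $\omega(u)+\omega(v)\le a_0$.

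\section{The weighted count}\label{sec:count}

We keep the setting of Section \ref{sec:discs}, and assume in addition that $b_1(V)=2$.

\subsection{A local system on the link complement}
Let $\Lambda$ be an algebraic closure of the Novikov field
\[
\Big\{\sum_kc_kT^{\lambda_k}\ \Big|\ c_k\in\mathbb F_2,\ \lambda_k\in\R,\ \lambda_k\to\infty\Big\}.
\]
Extend the valuation $\nu(T^\lambda)=\lambda$ to $\Lambda$, and write $\mathcal O=\{\nu\ge0\}$ and $\mathfrak m=\{\nu>0\}$.

\begin{lem}\label{lem:rho}
There is a homomorphism $\rho:H_1(V\smallsetminus K;\Z)\to1+\mathfrak m$ such that
\begin{equation}\label{eq:rho}
\rho(m_v)=1+T^{\omega(v)}\rho(\ell_v)\qquad\text{for all }v\in\mathcal Z .
\end{equation}
\end{lem}

\begin{proof}
Since $\chi(V)=0$, we have $b_2(V)=1$. So $H_2(V;\Q)$ is spanned by a torus far out in one end, which is disjoint from $K$. The first map in the exact sequence
\[
H_2(V;\Q)\to H_2(V,V\smallsetminus K;\Q)\to H_1(V\smallsetminus K;\Q)
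\]
therefore vanishes, and the meridians $m_v$ are linearly independent. Choose an integer $N\ge1$ and homomorphisms $k_v:H_1(V\smallsetminus K;\Z)\to\Z$ with $k_v(m_{v'})=N\delta_{vv'}$.

In the power series ring $\mathcal R=\mathbb F_2[[s_v:v\in\mathcal Z]]$, define
\[
\tilde\rho(c)=\prod_v(1+s_v)^{k_v(c)},\qquad t_v=\frac{\tilde\rho(m_v)-1}{\tilde\rho(\ell_v)} .
\]
If $q$ is the largest power of $2$ dividing $N$, then $t_v$ is a unit times $s_v^q$. So the $t_v$ form a system of parameters. Hence $\mathbb F_2[[t_v:v\in\mathcal Z]]$ is a power series ring over which $\mathcal R$ is finite.

As $\omega(v)>0$, the substitution $t_v\mapsto T^{\omega(v)}$ defines a homomorphism from this subring to $\mathcal O$. Homomorphisms to algebraically closed fields extend along integral extensions, so it extends to $\psi:\mathcal R\to\Lambda$. The image is integral over $\mathcal O$, and hence lies in $\mathcal O$. In particular, units are sent to elements of valuation $0$, and so $q\,\nu(\psi(s_v))=\omega(v)>0$. Then $\rho=\psi\circ\tilde\rho$ has the required properties.
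\end{proof}

\subsection{Proof of Theorem \ref{thm:obstruction}}
Give each $u\in\M$ which is not a crossing the weight
\[
\operatorname{wt}(u)=T^{\omega(u)}\rho([\partial u])\in\Lambda .
\]
Remove from $\overline\M$ small open neighbourhoods of the crossings and of the added boundary points. What remains is a compact $1$-manifold on which $\operatorname{wt}$ is locally constant. As $\Lambda$ has characteristic $2$, the weights of its boundary points add up to zero.

Let $u$ be a crossing with $v$. By \eqref{eq:meridian} and \eqref{eq:rho}, the two adjacent boundary points contribute
\[
\operatorname{wt}(u_-)+\operatorname{wt}(u_+)=\operatorname{wt}(u_-)\big(1+\rho(m_v)\big)=T^{\omega(u)+\omega(v)}\rho\big([\partial u_-]+\ell_v\big).
\]
If $\omega(u)+\omega(v)\le a_0$, then by \eqref{eq:longitude} this cancels the weight of the boundary point near $u\cup v$. Otherwise it lies in $T^{a_0}\mathfrak m$. We obtain
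\[
\sum_{u\in\partial\M}\operatorname{wt}(u)\in T^{a_0}\mathfrak m .
\]
By Lemma \ref{lem:ends}, each term lies in $T^{a_0}(1+\mathfrak m)$. So the number of terms is even. By the same lemma, this number is congruent to $n(L_0)$ if $a_0<a_1$, and to $n(L_0)+n(L_1)$ if $a_0=a_1$. \qed

\subsection{Proof of Theorem \ref{thm:range}}
We proved (i)$\Rightarrow$(ii) in Section \ref{sec:construction}, and (ii)$\Rightarrow$(iii) is clear. Assume (iii). If $a>A$, then Theorem \ref{thm:obstruction} with $L_0=\TCh(A)$ gives $n(\TCh)=0$. If $a=A$, it gives $n(\TCh)=n(\TCl)$. Both are false, so $a<A$. \qed

\section{Cobordisms with few handles}\label{sec:handles}

\subsection{Flexibility after one connected sum}
It is shown in \cite{EEMS} that every closed orientable $3$-manifold has a Lagrangian embedding in $\C^3$ after connected sum with $S^1\times S^2$. The same argument gives a version for cobordisms. We go through it to make clear that the ends stay fixed.

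\begin{prop}\label{prop:flex}
Let $L,L'\subset\C^2$ be Lagrangian tori, and let $Y$ be a compact connected orientable $3$-manifold whose boundary is identified with $L\sqcup L'$. Suppose that $\frac12\mu\in H^1(\partial Y;\Z)$ and $[\lambda]\in H^1(\partial Y;\R)$ extend over $Y$. Then there is a cobordism $L'\leadsto L$ diffeomorphic to $Y\#(S^1\times S^2)$.
\end{prop}

The main input is the following case of \cite[Theorem 2.2]{EMu}. Let $X$ be a symplectic $6$-manifold with a negative Liouville end. Let $g:N\to X$ be a proper embedding of a connected $3$-manifold, which at that end is cylindrical over a connected loose Legendrian. Suppose that $dg$ is homotopic, with compact support and through injective bundle maps, to a Lagrangian one. Suppose also that $X\smallsetminus g(N)$ has infinite Gromov width, and that the relative class of $\omega$, which is defined outside a compact set, extends to $H^2(X,g(N))$. Then $g$ is isotopic with compact support to a Lagrangian embedding.

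\begin{proof}[Proof of Proposition \ref{prop:flex}]
Attach cylindrical ends to $Y$, and map them to $\C^3$ as required for a cobordism. In a framing of $Y$, the differential of this map gives a map $\partial Y\to GL_3(\C)$ whose determinant represents $\frac12\mu$. Since $\pi_2(GL_3(\C))=0$ and $\frac12\mu$ extends, this map extends over $Y$. Since $[\lambda]$ extends, the relative class of $\omega$ in $H^2(Y,\partial Y;\R)$ vanishes. The Gromov--Lees $h$-principle \cite{EMi} now gives a self-transverse Lagrangian immersion $f$ with the prescribed ends.

We may assume that $f$ has an odd number of double points. Indeed, by \cite[Corollary 1.3(2)]{EEMS} there is a self-transverse Lagrangian immersion of $S^3$ with exactly two double points. Place it so that it meets $f$ transversely in a non-empty set, which necessarily has even cardinality. Lagrangian surgery at one of these points changes the parity and leaves the domain unchanged.

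Choose a small Darboux ball, centred at a point $p$, in which $f$ is a Lagrangian plane, that is, the cone over the Legendrian unknot $\Sigma_0\subset S^5$. The stabilization $\Sigma_1$ of $\Sigma_0$ is loose. By \cite[Lemmas 2.1 and 3.2]{EEMS}, there are immersed Lagrangian cylinders in the symplectization from $\Sigma_0$ to $\Sigma_1$ and from $\Sigma_1$ to $\Sigma_0$, each with a single transverse double point. Inserting one of them, we obtain a proper Lagrangian immersion of the punctured domain into $X=\C^3\smallsetminus\{p\}$. It is conical over $\Sigma_1$ near $p$ and has an even number of double points.

By the Whitney trick, this immersion is regularly homotopic with compact support to a smooth embedding $g$. The formal Lagrangian data and the relative class of $\omega$ are carried along by the homotopy. The complement of $g$ contains a half-space. So the theorem quoted above gives a Lagrangian embedding with the same cylindrical ends, still conical over $\Sigma_1$ near $p$.

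Replace a small piece of the cone by the other cylinder, suitably rescaled and filled in with a flat disc. This gives a Lagrangian immersion of $Y$, with the prescribed ends, that has exactly one double point. In odd dimensions a double point can be resolved orientably \cite{Pol}, which produces $Y\#(S^1\times S^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:handles}}
We begin with the constructions. For $a<A$ we have the cobordism $V_0$ of Theorem \ref{thm:range}.

For $a=A$, identify the two tori so that their Maslov classes agree. Their Liouville classes then agree too. Proposition \ref{prop:flex} with $Y=[0,1]\times T^2$ gives a cobordism diffeomorphic to $([0,1]\times T^2)\#(S^1\times S^2)$. This manifold is obtained by attaching a $2$-handle along a contractible circle, and then a $1$-handle joining the resulting sphere to the torus.

For arbitrary $a$ and $A$, identify $\partial V_0$ with the two tori so that both meridians have Maslov index $0$. By monotonicity they also have area $0$, so both classes extend. We obtain a cobordism diffeomorphic to $V_0\#(S^1\times S^2)$. It has four handles, and its first homology is $\Z^3$. This proves all the existence statements.

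For the lower bounds, let $V$ be a cobordism $\TCl(a)\leadsto\TCh(A)$. We use the following observation.
\begin{itemize}
\item[$(*)$] If the image of $H_1(\TCl(a);\Q)$ in $H_1(V;\Q)$ is contained in that of $H_1(\TCh(A);\Q)$, then $a=A$.
\end{itemize}
Indeed, the class $[\lambda]-\frac A2\mu\in H^1(V;\R)$ then vanishes on the Clifford end, where it equals $\frac{a-A}2\mu$. Recall also that for orientable $V$, the image of $H_1(\partial V;\Q)$ in $H_1(V;\Q)$ has dimension $2$ by Poincar\'e duality.

(a) The number of handles is even, because $\chi(V)=0$. If there were none, Theorem \ref{thm:range} would give $a<A$ while $(*)$ would give $a=A$. So there are at least two.

Suppose that $a>A$ and that $V$ is orientable with two handles. Theorem \ref{thm:range} gives $b_1(V)\ge3$. The indices of the two handles have different parity, so $H_1(V,\TCh(A);\Q)$ has dimension at most $1$. Hence $H_1(\TCh(A);\Q)$ injects into $H_1(V;\Q)$. Its image is then the whole image of $H_1(\partial V;\Q)$, which contradicts $(*)$.

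(b) If the $2$-handle is attached along an essential circle, it turns the upper boundary into a sphere. The $1$-handle must turn this into a torus, so $V\cong V_0$, and $a<A$ by Theorem \ref{thm:range}. If the circle is contractible, the upper boundary becomes $T^2\sqcup S^2$, and the $1$-handle must join the two components. The two ends then have the same image in $H_1(V;\Q)$, and $a=A$ by $(*)$.

(c) By duality, the restriction $H^1(V;\Z/2)\to H^1(\partial V;\Z/2)$ has rank $2$. So $H_1(V;\Z/2)$ has dimension at least $2$. If equality holds, the restriction is injective. Since $w_1(V)$ restricts to zero, $V$ is then orientable, and $b_1(V)=2$. Theorem \ref{thm:range} gives $a<A$. \qed

\end{document}
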